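\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\De}{\mathbb{D}_{\rm e}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\kc}{\kappa_{\rm cri}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the three-phase theorem]{An elementary proof of the three-phase theorem for \\ the elliptic Ginibre ensembles with a point charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
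Byun and Yoo showed that the droplet of the elliptic Ginibre ensembles with a real point charge has one of three topological types, and they determined the phase diagram. We give a short proof of their theorem from the variational conditions, the elliptic law and classical function theory. The argument is built on two holomorphic functions, which extend the real part and the squared distance to the charge from the droplet to its complement. It needs neither connectivity bounds for quadrature domains nor regularity theory for free boundaries, and it also covers the critical parameters.
\end{abstract}

\maketitle

\section{Introduction and main results}

The eigenvalues of a large non-Hermitian random matrix typically fill a planar set, called the droplet, and inserting a point charge can change its topology. For the Ginibre ensemble, Balogh, Bertola, Lee and McLaughlin \cite{BBLM15} found a transition from a doubly connected to a simply connected droplet. For the elliptic Ginibre ensemble with a charge at the origin, Byun \cite{By24} found a transition from a doubly connected droplet to one with two components. Byun and Yoo \cite{BY25} then treated a charge at any real point, and obtained a phase diagram containing all three types. Their theorem is the starting point of the free energy expansion in \cite{BYY26}. See \cite{BCM26} for the related problem for truncated unitary matrices, and \cite{BF25} for background.

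The proof in \cite{BY25} rests on the connectivity bounds of Lee and Makarov \cite{LM16}, which come from conformal dynamics, as does their refinement in \cite{RM25}. In this paper we give an elementary proof.

\medskip

We now fix the setting. For $\tau\in[0,1)$, $c>0$ and $p\ge0$, let
\[
Q(z)=\frac{|z|^2-\tau\re z^2}{1-\tau^2}-2c\log|z-p|.
\]
The equilibrium measure $\mu_Q$ is the unique probability measure minimising
\[
\iint\log\frac1{|z-\zeta|}\ud\mu(z)\ud\mu(\zeta)+\int Q\ud\mu,
\]
and the droplet $S$ is its support. We call a compact connected set \emph{simply} or \emph{doubly connected} if its complement has one or two components, respectively. We write $z=x+iy$, $\ud A=\mathrm d^2z/\pi$, $\T=\{|w|=1\}$, $\De=\{|w|>1\}$, and
\begin{gather*}
t=1-\tau^2,\qquad \rho=\sqrt{ct},\qquad T=t+\rho^2,\\
E=\Big\{\frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}\le1+c\Big\},\qquad D=\{|z-p|<\rho\}.
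\end{gather*}
Thus $A(E)=T$ and $A(D)=\rho^2$.

The phase diagram involves the following function. For $a\in(0,1)$ and $\kappa\ge0$, let $w_*\ge1/a$ be the solution of $a(w+1/w)=1+a^2+\kappa/(1-\tau)$, and put
\begin{equation}\label{H}
\begin{split}
H(a,\kappa)&=\frac{1-\tau}{a}\Big(1+\tau a^2-\frac{1-\tau a^2}{1-\tau}\frac{\kappa}{1-a^2}\Big)\Big(w_*-\frac1{w_*}\Big)\\
&\quad-2\Big(\frac{1-\tau a^2}{a^2}\kappa+\frac{\kappa^2}{(1-a^2)^2}\Big)\log\frac{aw_*-1}{w_*-a}\\
&\quad-2\Big(1-\tau^2+\frac{1+\tau a^2}{a^2}\kappa\Big)\log w_*.
\end{split}
\end{equation}
The middle term is $0$ when $\kappa=0$. We show in Lemma~\ref{Lem_zero} that $H(a,\cdot)$ has exactly one zero, denoted by $\kc=\kc(a)$.

\begin{defn}[The three regimes, following \cite{BY25}]
Set
\begin{align*}
p_1&=2\sqrt{\frac{\tau(1-\tau-2c\tau)}{1-\tau}},& p_2&=(1+\tau)\sqrt{1+c}-\rho,\\
p_{\rm tri}&=2\sqrt{\frac{2\tau(1+\tau)}{3+\tau^2}},& c_{\rm tri}&=\frac{(1-\tau)^3}{2\tau(3+\tau^2)},
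\end{align*}
with $c_{\rm tri}=\infty$ if $\tau=0$.
\begin{itemize}
\item (Regime I) Either $2c\tau\le1-\tau$ and $p\le\min\{p_{\rm tri},p_1\}$, or $c\le c_{\rm tri}$ and $p_{\rm tri}\le p\le p_2$.
\smallskip
\item (Regime II) For some $a\in(0,1)$ and $\kappa\in(0,\kc)$,
\begin{equation}\label{cp}
\begin{split}
B&:=(1-a^2)^2(1-\tau^2+2\tau\kappa)-\kappa^2>0,\\
c&=\frac{\kappa}{a^2}\,\frac{(1-a^2)^2(1-\tau a^2)+a^2\kappa}{B},\\
p&=\sqrt{\frac{1+\tau}{1-\tau}}\;\frac{(1-\tau)(1-a^2)(1+\tau a^2)-(1-\tau a^2)\kappa}{a\sqrt B}.
\end{split}
\end{equation}
\item (Regime III) All remaining parameters.
\end{itemize}
We denote by $\Gamma$ the critical set of those $(p,c,\tau)$ given by \eqref{cp} with $\kappa=\kc$.
\end{defn}

\begin{thm}[\textbf{The three phases}; cf.\ {\cite[Theorem 1.1]{BY25}}]\label{Thm_main}
The droplet $S$ is doubly connected, is simply connected, or has exactly two components, both simply connected. These cases occur as follows.
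\begin{itemize}
\item[(i)] $S$ is doubly connected exactly in Regime~I. In this case $S=E\setminus D$.
\smallskip
\item[(ii)] $S$ is simply connected exactly in Regime~II and on $\Gamma$. In this case it is bounded by the real-analytic Jordan curve $f(\T)$, where
\begin{equation}\label{f}
f(w)=R\Big(w+\frac\tau w-\frac\kappa{w-a}-\frac\kappa{a(1-\tau)}\Big)
\end{equation}
and $R=(1-a^2)\sqrt{t/B}$.
\smallskip
\item[(iii)] $S$ has two components exactly in Regime~III with $\Gamma$ removed.
\end{itemize}
The set $\Gamma$ lies in Regime~III. On $\Gamma$ the second component is reduced to a point, in the sense that equality in the variational conditions holds precisely on $S$ and at the point $f(w_*)\notin S$.
\end{thm}

\begin{rem}[Borderline parameters]
The statement in \cite{BY25} does not single out $\Gamma$. It holds there if the point $f(w_*)$ is counted as a component, but the support of $\mu_Q$ itself is connected. Similarly, for $c=0$ the hole $D$ shrinks to a point, and $S=E$ by the elliptic law. Negative $p$ are covered by the reflection $z\mapsto-z$. Theorem~\ref{Thm_main} also contains the description of the droplets in \cite[Theorem 1.2]{BY25}. We do not revisit the separate computation of their energies.
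\end{rem}

\begin{rem}[Method and relation to earlier work]
Let $\Sw$ be the Schwarz function of the complement of the droplet. We work throughout with
\[
X=\tfrac12(z+\Sw),\qquad Z=(z-p)(\Sw-p),
\]
which are real on $S$. This shortens the proof in three places.
\begin{itemize}
\item The function $Z$ solves a quadratic equation whose coefficients are polynomials in $X$. The sign of the square root forces every component of $S$ to meet $\R$, which leaves room for at most two. This replaces the Lee--Makarov bound and the reduction to smooth boundaries through Sakai's theory.
\item For the map \eqref{f}, in a suitable variable, $X$ is a Joukowsky map and $Z$ is a polynomial of degree at most two. A single observation, \eqref{pair}, then gives both the univalence of $f$ and the absence of non-real minima. This replaces the Schur--Cohn test, the enumeration of critical points and the mountain pass arguments.
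\item An integral formula shows that $H/\kappa$ decreases. This replaces the proof that $H$ is concave through its third derivative.
\end{itemize}

Several ingredients are borrowed. Applying the maximum principle to combinations of $z$ and $\Sw$ that are real on the boundary is a classical device for quadrature domains \cite{AS76,Gu83}. That $D\subset E$ implies $S=E\setminus D$ is \cite[Proposition 2.1]{By24}, and the filling of holes also appears in \cite[Section 6]{BYY26}. The map \eqref{f}, the function $H$ with the primitive behind it, and the test value $\kappa_0$ in Lemma~\ref{Lem_zero} are from \cite{BY25}. Checking the variational inequality at critical points follows \cite{BBLM15,BY25}. Whatever we use from these papers is proved below.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{Sec_top} restricts the possible topologies. Sections~\ref{Sec_doubly} and~\ref{Sec_simply} identify the doubly and simply connected droplets, and Section~\ref{Sec_proof} assembles the proof of Theorem~\ref{Thm_main}.

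\section{Schwarz function and topology of the droplet}\label{Sec_top}

For a compact set $K$, define
\begin{align*}
e_K(z)&=|z|^2-\tau\re z^2-\int_K\log|z-\zeta|^2\ud A(\zeta),& C_K(z)&=\int_K\frac{\ud A(\zeta)}{z-\zeta},\\
u_K(z)&=e_K(z)-\rho^2\log|z-p|^2,& \Sw_K(z)&=\tau z+\frac{\rho^2}{z-p}+C_K(z).
\end{align*}
The Cauchy transform $C_K$ is continuous on $\C$, and $\bar\partial C_K=\mathbf 1_K$. The function $u_K$ tends to $+\infty$ at $p$ and at $\infty$. Elsewhere it is $C^1$, with
\begin{equation}\label{du}
\partial u_K=\bar z-\Sw_K .
\end{equation}
We say that a function is \emph{minimal on $K$} if it attains its global minimum at every point of $K$. We take two standard facts from potential theory.

\begin{itemize}
\item[(V)] (Variational conditions; \cite[Theorems I.1.3 and I.3.3]{ST97}, and \cite{HM13} for the density.) The set $S$ is compact, $p\notin S$, $\ud\mu_Q=t^{-1}\mathbf 1_S\ud A$, and $u_S$ is minimal on $S$. Conversely, if $K$ is compact, $A(K)=t$ and $u_K$ is minimal on $K$, then $\ud\mu_Q=t^{-1}\mathbf 1_K\ud A$.
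\smallskip
\item[(E)] (The elliptic law, that is, the case $c=0$, after a dilation; see \cite{BF25}.) The function $e_E$ is minimal on $E$. Any compact set $L$ such that $A(L)=T$ and $e_L$ is minimal on $L$ agrees with $E$ up to a null set.
\end{itemize}
The usual exceptional sets of capacity zero are absent because $e_K$ is continuous. By uniqueness of $\mu_Q$, the droplet is symmetric about $\R$.

In this section, let $u=u_S$, $\Sw=\Sw_S$, $X=(z+\Sw)/2$ and $Z=(z-p)(\Sw-p)$. Both $X$ and $Z$ are continuous off $p$ and holomorphic off $S\cup\{p\}$. Moreover, $Z$ is holomorphic at $p$, with $Z(p)=\rho^2$. By \eqref{du}, we have $\partial_yu=4\im X$, and
\begin{equation}\label{real}
\Sw=\bar z,\qquad X=x,\qquad Z=|z-p|^2
\end{equation}
at every critical point of $u$. In particular, \eqref{real} holds on $S$.

\begin{lem}\label{Lem_hole}
The only possible bounded component of $\C\setminus S$ is $D$.
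\end{lem}

\begin{proof}
Let $G$ be a bounded component. Since $\im Z$ is harmonic in $G$ and vanishes on $\partial G\subset S$, the function $Z$ is constant on $\overline G$. By \eqref{real}, $\partial G$ lies on a circle centred at $p$, so $G$ is the disc inside this circle. Its squared radius is $Z(p)=\rho^2$.
\end{proof}

\begin{lem}\label{Lem_curve}
Suppose that $\C\setminus S$ is connected, and let $k=2\tau/(1+\tau)^2$. There are real polynomials
\[
m(x)=kx^2+m_1x+m_0,\qquad q(x)=(m(x)-\rho^2)^2+q_1x+q_0
\]
such that $(Z-m(X))^2=q(X)$ on $\C\setminus(S\cup\{p\})$.
\end{lem}

\begin{proof}
Let $M=\int_Sz\ud A\in\R$. We integrate $\bar z=\Sw(z)$ over $S$. Since $\int_SC_S\ud A=0$ by antisymmetry of the kernel, we obtain
\begin{equation}\label{balance}
\rho^2C_S(p)=-(1-\tau)M.
\end{equation}
Consider
\[
F=(\Sw-\tau z)(z-\tau\Sw)-tT=(1+\tau)^2(Z+2pX-p^2)-4\tau X^2-tT,
\]
and define $m$ by writing the last expression as $(1+\tau)^2(Z+\rho^2-2m(X))$. As $z\to\infty$, we have $\Sw-\tau z=T/z+(\rho^2p+M)/z^2+O(z^{-3})$, so that
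\[
F=\frac{t(\rho^2p+M)}{z}+O(z^{-2}),\qquad Z-\rho^2=\tau z^2+O(z).
\]
As $z\to p$,
\[
F=-\frac{\tau\rho^4}{(z-p)^2}+O\Big(\frac1{z-p}\Big),\qquad \frac{Z-\rho^2}{z-p}=C_S(p)-(1-\tau)p+O(z-p).
\]
Put $\alpha=\tau(1-\tau)(\rho^2p+M)$. By these expansions and \eqref{balance}, the principal parts of $F(Z-\rho^2)$ at $\infty$ and $p$ are $\alpha(1+\tau)z$ and $\alpha\rho^2/(z-p)$. These are also the principal parts of $2\alpha X$.

Hence $F(Z-\rho^2)-2\alpha X$ is holomorphic on $(\C\cup\{\infty\})\setminus S$. It is real on $\partial S$ by \eqref{real}, so it is a real constant. Dividing by $(1+\tau)^2$ and completing the square in $Z$ gives the claim.
\end{proof}

\begin{prop}\label{Prop_two}
If $\C\setminus S$ is connected, then $S$ has at most two components.
\end{prop}

\begin{proof}
By Lemma~\ref{Lem_curve} and \eqref{real}, the quartic curve
\[
\mathcal C=\big\{z:(|z-p|^2-m(x))^2=q(x)\big\}
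\]
contains $\partial S$ and all critical points of $u$ outside $S$. On $\R$, its equation has leading term $(1-2k)x^4$ with $2k<1$, so $\mathcal C$ has at most four real points. Call the components of $\C\setminus\mathcal C$ \emph{cells}. Since $\partial S\subset\mathcal C$, the set $S\setminus\mathcal C$ is a union of bounded cells. It is dense in $S$ because $\mu_Q(\mathcal C)=0$.

It suffices to show that every cell in $S$ meets $\R$. Indeed, each such cell then contains a bounded component of $\R\setminus\mathcal C$. There are at most three of these intervals, and they are consecutive. So $S$ is the closure of at most three cells, and it is connected if there are three.

Suppose, to the contrary, that a cell $G\subset S$ misses $\R$. By symmetry, we may assume that it lies in the upper half-plane.

\smallskip
\emph{Step 1: the zeros of $q$.} The map $z\mapsto(x,\xi)=(x,|z-p|^2)$ takes $G$ to a bounded domain $G'$ whose boundary lies on $(\xi-m(x))^2=q(x)$. Let the interval $(x_2,x_3)$ be its projection to the $x$-axis. For $x$ in this interval, the vertical section of $G'$ can have boundary points only at $m(x)\pm\sqrt{q(x)}$. Thus $q(x)>0$, and the section is $|\xi-m(x)|<\sqrt{q(x)}$. It follows that $(x_j,m(x_j))\in\partial G'$, and so $q(x_j)=0$, for $j=2,3$.

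This is impossible for $\tau=0$, when $q$ is convex. For $\tau>0$, the quartic $q$ is positive on $(x_2,x_3)$ and near $\pm\infty$, so it has four real zeros $x_1\le x_2<x_3\le x_4$. Using principal square roots, define
\[
\phi(\zeta)=k\prod_{j=1}^4(\zeta-x_j)^{1/2},\qquad\im\zeta\ge0.
\]
Then $\phi^2=q$, $\phi(\zeta)\sim k\zeta^2$ at infinity, and $\phi<0$ on $(x_2,x_3)$.

\smallskip
\emph{Step 2: the sign of the square root.} The open set $V=\{z:y>0,\ \im X>0\}$ is disjoint from $S$. On $V$, the function $\im X$ is positive and harmonic, and it tends to $0$ at every finite boundary point. This includes $p$, since $\im(z-p)^{-1}<0$ for $y>0$. By the maximum principle, every component of $V$ is unbounded.

The continuous function $(Z-m(X))/\phi(X)$ takes only the values $\pm1$ on $V$. It tends to $1$ at infinity, because $Z/X^2\to2k$. Therefore
\begin{equation}\label{branch}
Z-m(X)=\phi(X)\qquad\text{on }V.
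\end{equation}

\emph{Step 3: the top of $G$.} Fix $x\in(x_2,x_3)$, and let $z_0\in S$ be the upper endpoint of the vertical section of $G$ over $x$. Then $|z_0-p|^2=m(x)+\sqrt{q(x)}$, so the open vertical ray above $z_0$ misses $\mathcal C$. Being unbounded and disjoint from $\partial S$, the ray misses $S$, and therefore it contains no critical point of $u$. In particular, $u>u(z_0)$ on the ray.

By the mean value theorem, $\partial_yu=4\im X$ is positive at points arbitrarily close to $z_0$. Thus $z_0\in\overline V$, and \eqref{real} and \eqref{branch} give $\sqrt{q(x)}=\phi(x)<0$. This is a contradiction.
\end{proof}

\section{Doubly connected droplet}\label{Sec_doubly}

\begin{prop}\label{Prop_doubly}
The set $\C\setminus S$ is disconnected if and only if $D\subset E$. In this case $S=E\setminus D$, and $S$ is doubly connected.
\end{prop}

\begin{proof}
By the mean value property of the logarithm,
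\[
v(z)=\int_D\log|z-\zeta|^2\ud A(\zeta)-\rho^2\log|z-p|^2
\]
is non-negative and vanishes off $D$. If $L\supset D$ is compact, then $u_{L\setminus D}=e_L+v$.

Suppose that $D\subset E$. By (E), $u_{E\setminus D}=e_E+v$ is minimal on $E\setminus D$, and $A(E\setminus D)=t$. Each ray from $p$ meets $E\setminus D$ in a segment starting on $\partial D$, and only finitely many of these segments are single points. So $E\setminus D$ is connected and is the closure of its interior. By (V), it equals $S$. Its complement has the two components $D$ and $\C\setminus E$.

Conversely, suppose that $\C\setminus S$ is disconnected. By Lemma~\ref{Lem_hole}, $D$ is one of its components, so $L=S\cup D$ is compact and $A(L)=T$. Off $D$ we have $e_L=u_S$. In $D$, the function $e_L$ is harmonic with constant boundary value $\min u_S$, so it equals this constant. Thus $e_L$ is minimal on $L$. By (E), the open set $D\setminus E$ is null, and hence empty.
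\end{proof}

\begin{lem}\label{Lem_regimeI}
We have $D\subset E$ if and only if $(p,c,\tau)$ is in Regime~I.
\end{lem}

\begin{proof}
We compare the support functions of $D$ and $E$ in the direction $e^{i\theta}$. As $p\ge0$, it is enough to take $\cos\theta>0$. With $\sigma=1/\cos\theta$, the inclusion becomes
\[
p\le\inf_{\sigma\ge1}\psi(\sigma),\qquad\psi(\sigma)=\sqrt{(1+c)\big((1-\tau)^2\sigma^2+4\tau\big)}-\rho\sigma.
\]
The function $\psi$ is convex, and $\psi(1)=p_2$. Its infimum over $\sigma\ge0$ is $p_1$ if $2c\tau\le1-\tau$, and $-\infty$ otherwise. Each of the inequalities $\psi'(1)\ge0$ and $p_1\ge p_{\rm tri}$ rearranges to $c\le c_{\rm tri}$.

If $c\le c_{\rm tri}$, the inclusion therefore reads $p\le p_2$. Since $p_2\ge p_1\ge p_{\rm tri}$, this is the union of the two ranges in Regime~I. If $c>c_{\rm tri}$, then $\psi$ decreases on $[0,1]$, and the inclusion reads $2c\tau\le1-\tau$ and $p\le p_1$. This is the first range, since now $p_1<p_{\rm tri}$, and the second range is empty.
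\end{proof}

\section{Simply connected droplet}\label{Sec_simply}

\subsection{The rational map and the function $H$}

We write $\tilde f(w)=f(1/w)$. Let $R>0$, $a\in(0,1)$, $\kappa>0$ and $b_0,b_1\in\R$, and consider
\begin{equation}\label{fgen}
f(w)=R\Big(w+b_0+\frac{b_1}w-\frac\kappa{w-a}\Big).
\end{equation}
We want $\tilde f$ to behave like $\Sw\circ f$ at $1/a$ and $\infty$, namely
\begin{equation}\label{match}
\begin{gathered}
f(1/a)=p,\qquad\lim_{w\to1/a}(f-p)\tilde f=\rho^2,\\
\tilde f=\tau f+T/f+O(w^{-2})\quad\text{as }w\to\infty.
\end{gathered}
\end{equation}
Since
\[
\tilde f(w)=R\Big(b_1w+b_0+\frac\kappa a+\frac1w+\frac{\kappa}{a^2(w-1/a)}\Big),
\]
the conditions \eqref{match} hold if and only if $f$ has the form \eqref{f} and
\begin{equation}\label{param}
\begin{gathered}
p=\frac Ra\Big(1+\tau a^2-\frac{1-\tau a^2}{1-\tau}\frac\kappa{1-a^2}\Big),\\
\rho^2=R^2\Big(\frac{1-\tau a^2}{a^2}\kappa+\frac{\kappa^2}{(1-a^2)^2}\Big),\qquad
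T=R^2\Big(1-\tau^2+\frac{1+\tau a^2}{a^2}\kappa\Big).
\end{gathered}
\end{equation}
Subtracting the last two equations gives $t=R^2B/(1-a^2)^2$. Hence \eqref{param} is equivalent to \eqref{cp} together with $R=(1-a^2)\sqrt{t/B}$.

For the rest of this subsection, $f$ is given by \eqref{f} with arbitrary $R,\kappa>0$ and $a\in(0,1)$, and $p,\rho^2,T$ denote the right-hand sides in \eqref{param}. The variable
\[
s=a\Big(w+\frac1w\Big)-1-a^2=\frac{(w-a)(aw-1)}{w}
\]
maps the upper half of $\De$ conformally onto the upper half-plane. It maps the upper half of $\T$ onto $J=[-(1+a)^2,-(1-a)^2]$, and $w_*$ to $s_*=\kappa/(1-\tau)$. Directly from \eqref{f},
\begin{equation}\label{XY}
\begin{split}
X&:=\frac{f+\tilde f}2=\lambda\Big(s+\frac{r^2}s\Big)+\text{a real constant},\\
Y&:=\frac{f-\tilde f}2=\frac R2\Big(w-\frac1w\Big)\Big(1-\tau-\frac\kappa s\Big),
\end{split}
\end{equation}
where $\lambda=R(1+\tau)/(2a)$ and $r=\sqrt{\kappa(1-a^2)/(1+\tau)}$.

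\begin{lem}\label{Lem_int}
Along any path in $\{|w|\ge1\}$ that avoids $1/a$,
\[
R^2H(a,\kappa)=\re\int_1^{w_*}(f\ud\tilde f-\tilde f\ud f)=4\re\int_1^{w_*}Y\ud X.
\]
\end{lem}

\begin{proof}
Let $\eta=f\ud\tilde f-\tilde f\ud f$. The second equality holds because $\eta=4Y\ud X-2\ud(XY)$ and $Y$ vanishes at $1$ and $w_*$. For the first, write $\eta=f^2\ud(\tilde f/f)$ near $\infty$, and $\eta=\mathrm d((f-p)\tilde f)+p\ud\tilde f-2\tilde f\ud f$ near $1/a$. By \eqref{match}, $\eta$ has the same principal parts at these two points as $\mathrm d\Psi$, where
\[
\Psi(w)=\frac{pR\kappa}{s}\Big(w-\frac1w\Big)-2\rho^2\log\frac{aw-1}{w-a}-2T\log w.
\]
Both differentials change sign under $w\mapsto1/w$, so their principal parts also agree at $0$ and $a$. Thus $\eta-\mathrm d\Psi$ has no poles on the sphere, and it vanishes. Finally, $\re\Psi(1)=0$ and $\re\Psi(w_*)=R^2H(a,\kappa)$.
\end{proof}

\begin{lem}\label{Lem_zero}
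The function $H(a,\cdot)$ has a unique zero $\kc$. It is positive on $[0,\kc)$ and negative on $(\kc,\infty)$. If $\kappa\le\kc$ and $B>0$, then $p>0$.
\end{lem}

\begin{proof}
Put $\omega=w-1/w$ and $s_0=-(1-a)^2$. By Lemma~\ref{Lem_int} and \eqref{XY},
\[
\frac{aH}\kappa=\re\int_{s_0}^{s_*}\omega\,\Big(\frac{1-\tau}\kappa-\frac1s\Big)\Big(1+\tau-\frac{\kappa(1-a^2)}{s^2}\Big)\ud s,
\]
where the path passes above $0$. The integrand vanishes at $s_*$, so
\[
\frac{\partial}{\partial\kappa}\frac{aH}\kappa=-\frac{1-\tau^2}{\kappa^2}\int_{s_0}^{s_*}\omega\ud s+(1-a^2)\re\int_{s_0}^{s_*}\frac{\omega}{s^3}\ud s.
\]
On the real $s$-axis, $\omega$ is negative to the left of $J$, imaginary on $J$, and positive to the right of $J$. Hence the first term is negative. So is the second, because $\omega=O(s)$ at infinity and Cauchy's theorem in the upper half-plane gives
\[
\re\int_{s_0}^{s_*}\frac\omega{s^3}\ud s=-\int_{-\infty}^{-(1+a)^2}\frac\omega{s^3}\ud s-\int_{s_*}^\infty\frac\omega{s^3}\ud s<0.
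\]
Thus $H/\kappa$ is strictly decreasing.

It remains to evaluate \eqref{H} at two points. First,
\[
H(a,0)=(1-\tau)\Big[\Big(\frac1a+\tau a\Big)\Big(\frac1a-a\Big)-2(1+\tau)\log\frac1a\Big]>0,
\]
since $1/a+\tau a>1+\tau$ and $1/a-a>2\log(1/a)$. Next, let $\kappa_0=(1-\tau)(1-a^2)$ and $b=\sqrt{1-a^2}$. For $\kappa=\kappa_0$ we have $w_*=(1+b)/a$ and $(aw_*-1)/(w_*-a)=1/w_*$. Since $\log w_*=\operatorname{artanh}b>b$,
\[
H(a,\kappa_0)=4\tau(1-\tau)\big(b-(1+b^2)\log w_*\big)\le0.
\]
So $\kc$ exists, is unique, and lies in $(0,\kappa_0]$.

For $\kappa\le\kappa_0$, \eqref{param} gives $p\ge2R\tau a$, with equality only at $\kappa_0$. Hence $p>0$ unless $\tau=0$ and $\kappa=\kappa_0$, and in that case $B=0$.
\end{proof}

We record how $H$ enters the variational conditions. Suppose that $K$ is compact and $\Sw_K\circ f=\tilde f$ on $\De$. By \eqref{du}, $\mathrm d(u_K\circ f)=\mathrm d|f|^2-2\re(\tilde f\ud f)$. Since $|f|^2=f\tilde f$ at $1$ and at $w_*$, Lemma~\ref{Lem_int} yields
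\begin{equation}\label{gap}
u_K(f(w_*))-u_K(f(1))=R^2H(a,\kappa).
\end{equation}

\subsection{Necessity}

\begin{prop}\label{Prop_nec}
If $S$ is simply connected, then \eqref{cp} holds for some $a\in(0,1)$ and $\kappa\in(0,\kc]$.
\end{prop}

\begin{proof}
Let $f:\De\to\C\setminus S$ be the conformal map with $f(w)\sim Rw$ at infinity, $R>0$. By symmetry, $f$ is real on the real axis, and $f'>0$ there. Write $p=f(1/a)$. Replacing $(S,p)$ by $(-S,-p)$ if necessary, we may assume that $a\in(0,1)$.

Let $g=\Sw_S\circ f$. By \eqref{real} and the continuity of $\Sw_S$, we have $g-\bar f\to0$ as $|w|\to1$. So $\im(f+g)$ and $\re(f-g)$ tend to $0$. By the reflection principle, $f+g$ and $f-g$ extend to rational functions with no poles on $\T$. Having real coefficients, they are respectively even and odd under $w\mapsto1/w$. Hence $f$ is rational and $g=\tilde f$.

In $\De\cup\{\infty\}$, the function $g$ has a simple pole at $1/a$, at most a simple pole at $\infty$, and no other pole. Its residue at $1/a$ is $\rho^2/f'(1/a)>0$. So $f$ has the form \eqref{fgen} with $\kappa>0$. The definition of $\Sw_S$ gives \eqref{match}, and therefore \eqref{f} and \eqref{cp}.

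Since $f(1)\in S$, (V) and \eqref{gap} show that $H(a,\kappa)\ge0$. By Lemma~\ref{Lem_zero}, $\kappa\le\kc$ and $p>0$. As the original $p$ was non-negative, no replacement took place.
\end{proof}

\subsection{Univalence and variational conditions}

In this subsection, we assume that \eqref{cp} holds with $0<\kappa\le\kc$, and we take $f$ as in Theorem~\ref{Thm_main}~(ii). Then \eqref{match} holds, $H(a,\kappa)\ge0$ and $p>0$. For $|w|\ge1$,
\begin{equation}\label{sign}
\im f(w)=R\Big(1-\frac\tau{|w|^2}+\frac\kappa{|w-a|^2}\Big)\im w
\end{equation}
has the sign of $\im w$.

The rational function
\[
Z:=(f-p)(\tilde f-p)=(X-p)^2-Y^2
\]
is invariant under $w\mapsto1/w$, and by \eqref{match} its only poles are $0$ and $\infty$. It is therefore a real polynomial in $s$ of degree at most two, in which $s^2$ has the coefficient $\nu=\tau R^2/a^2$. It is not constant, since $Z\sim-pRw$ at infinity when $\tau=0$.

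From now on we regard $X$, $Y$ and $Z$ as functions of $s$. If $s_1\ne s_2$ satisfy $X(s_1)=X(s_2)$ and $Z(s_1)=Z(s_2)$, then
\begin{equation}\label{pair}
s_1s_2=r^2,\qquad\nu>0,\qquad Z(s)=Z(s_1)+\nu(s-s_1)(s-s_2).
\end{equation}
The same holds with $s_2=s_1$ if $X'(s_1)=Z'(s_1)=0$.

\begin{lem}\label{Lem_univ}
The curve $f(\T)$ is a real-analytic Jordan curve. It bounds a compact set $K$ with $A(K)=t$, and $f$ maps $\De$ conformally onto $\C\setminus K$.
\end{lem}

\begin{proof}
Suppose that $f$ is not injective on $\T$, or that $f'$ has a zero on $\T$. By \eqref{sign} and symmetry, this happens on the upper half of $\T$. There $X=\re f$ and $Z=|f-p|^2$, and also $f'(\pm1)>0$. So \eqref{pair} holds for some $s_1,s_2\in J$. In particular, $-r\in J$ and $s_1+s_2\le-2r$.

We compute $R^2H=4\re\int Y\ud X$ along the following path from $s_0=-(1-a)^2$ to $s_*$.
\begin{itemize}
\item Go along $J$ to $-r$. Here $Y$ is imaginary and $X$ is real, so the contribution is zero.
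\item Follow the upper semicircle $|s|=r$ from $-r$ to $r$. On the open arc, $X$ is real and increasing, and $\im Y=\im f>0$. By \eqref{pair},
\[
-2\re Y\,\im Y=\im Z=\nu\,(2\re s-s_1-s_2)\im s>0.
\]
Hence $\re Y<0$, and the contribution is negative.
\item Go along $\R$ from $r$ to $s_*$. By continuity $Y(r)\le0$, so $r\le s_*$ by \eqref{XY}. On $[r,s_*]$ we have $Y\le0$ and $X'\ge0$, so the contribution is at most zero.
\end{itemize}
This gives $H<0$, a contradiction. Thus $f(\T)$ is a real-analytic Jordan curve.

By \eqref{match}, its signed area divided by $\pi$ is $\frac1{2\pi i}\int_\T\tilde f\ud f=T-\rho^2=t>0$. So the curve is positively oriented and $A(K)=t$. By the argument principle, the number of solutions of $f(w)=z$ in $\De$ is $1$ for $z\notin K$ and $0$ for $z$ in the interior of $K$. Since $f(\De)$ is open, the lemma follows.
\end{proof}

\begin{prop}\label{Prop_suff}
We have $S=K$. The set on which $u_S$ attains its minimum is $S$ if $\kappa<\kc$, and $S\cup\{f(w_*)\}$ if $\kappa=\kc$.
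\end{prop}

\begin{proof}
Let $h=\bar z$ on $K$ and $h=\tilde f\circ f^{-1}$ off $K$. By \eqref{match}, $h-\Sw_K$ is continuous on $\C$, holomorphic off $\partial K$, and zero at infinity. By the theorems of Morera and Liouville, $\Sw_K=h$. Hence \eqref{gap} applies, and by \eqref{du}, $u_K$ is equal to a constant $\ell$ on $K$.

We claim that $f(w_*)$ is the only possible local minimum of $u_K$ outside $K$. Let $z=f(w)\notin K$ be a critical point, and let $s_1$ be the corresponding value of $s$. By symmetry, we may take $\im w\ge0$. Since $\tilde f(w)=\bar z$, we have $X=x$, $Y=iy$ and $Z=|z-p|^2$ at $s_1$. If $w$ is real, then $Y=0$, and $w=w_*$ by \eqref{XY}.

Otherwise, $\im s_1>0$ and $y>0$. As $X(s_1)$ and $Z(s_1)$ are real, \eqref{pair} holds with $s_2=\bar s_1$. This gives $X'(s_1)=\lambda(s_1-\bar s_1)/s_1$ and $Z'(s_1)=\nu(s_1-\bar s_1)$. Differentiating $Z=(X-p)^2-Y^2$, we find that at $s_1$,
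\[
-2y\re\frac{Y'}{X'}=\im\frac{Z'}{X'}=\frac\nu\lambda\im s_1>0.
\]
Consequently $|\Sw_K'(z)|=|X'-Y'|/|X'+Y'|>1$. By \eqref{du}, the Hessian of $u_K$ at $z$ has determinant $4(1-|\Sw_K'(z)|^2)<0$. So $z$ is a saddle point, which proves the claim.

The global minimum of $u_K$ is attained, and by the claim it can be attained only on $K\cup\{f(w_*)\}$. By \eqref{gap}, $u_K(f(w_*))=\ell+R^2H(a,\kappa)\ge\ell$, with equality exactly when $\kappa=\kc$. Thus $u_K$ is minimal on $K$, and (V) gives $S=K$.
\end{proof}

\section{Proof of the main result}\label{Sec_proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By Proposition~\ref{Prop_doubly} and Lemma~\ref{Lem_regimeI}, the set $\C\setminus S$ is disconnected exactly in Regime~I, and then $S=E\setminus D$ is doubly connected. This proves (i).

Outside Regime~I, the set $\C\setminus S$ is connected, and $S$ has one or two components by Proposition~\ref{Prop_two}. If there are two, the complement of either is the union of $\C\setminus S$ and the other, which is connected. So every component is simply connected, and only the three stated types occur.

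By Propositions~\ref{Prop_nec} and~\ref{Prop_suff}, $S$ is simply connected exactly when \eqref{cp} holds with $0<\kappa\le\kc$, and it is then bounded by $f(\T)$. This proves (ii).

On $\Gamma$, Proposition~\ref{Prop_suff} shows that $u_S$ attains its minimum precisely on $S$ and at $f(w_*)\notin S$, whereas in Regime~II it does so only on $S$. So $\Gamma$ is disjoint from Regime~II. It is disjoint from Regime~I by (i) and (ii), and hence it lies in Regime~III. Assertion (iii) now follows by exclusion.
\end{proof}

\end{document}
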